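\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[The Picard representation of symplectic automorphisms]{The Picard representation of symplectic automorphisms of $\mathbf{CP}^2$: image and geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $Symp$ be the group of birational automorphisms of $\mathbf{CP}^2$ that preserve $\omega=\frac{dx\wedge dy}{xy}$. Let $H$ be its subgroup generated by $SL(2,\Z)$ and $P:(x,y)\mapsto(y,\frac{1+y}{x})$. Usnich \cite{U} mapped $H$ onto the Thompson group $T$. His main result is a linear representation of $H$ on the inductive limit $\Pic(X)$ of the Picard groups of a tower of rational surfaces. It preserves a form of signature $(1,\infty)$ and a sublattice $V$.

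We determine the image of this representation: it has index two in the group of all isometries preserving the nef cone. We prove the corresponding statement for the whole of $Symp$, and we show that $V$ is irreducible. The representation also makes $H$ a geometrically finite group of isometries of infinite dimensional hyperbolic space, and it follows that $H$ is hyperbolic relative to a single subgroup $\Z^2\rtimes\Z/2$. Finally, the kernel of $H\to T$ turns out to be free.

Blanc \cite{B} proved the two conjectures of \cite{U}: the group $Symp$ is generated by $H$ and the torus, and $H$ has the expected presentation. Keating and Ward \cite{KW} identified an extension of $H$ by $\Z/2$ with the automorphism group of a scheme of infinite type. For a single surface with an anticanonical cycle, there are the Torelli theorem of Gross, Hacking and Keel \cite{GHK} and the cone theorem of Li \cite{Li}. Kikuta \cite{Ki} derived geometric finiteness from the cone conjecture for several classes of varieties. These last three works concern lattices of finite rank, whereas $H$ preserves no nonzero sublattice of finite rank in $\Pic(X)$. The action of the Cremona group on hyperbolic space comes from Manin and Cantat \cite{Ca}, and faithfulness is as easy here as it is there. The two kinds of cusps that we meet also occur in Lonjou's study of Voronoi cells for the Cremona group \cite{Lo}.

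We do not decide whether $H$ has a faithful representation of finite dimension, or whether it is residually finite.

Section 2 describes the surfaces on which the groups act. Section 3 treats the linear representation, Section 4 the hyperbolic geometry, and Section 5 the morphism to $T$. The computation with generators and relations needed there is in the Appendix.

\subsection{Notations}
The group $\Gamma=SL(2,\Z)$ acts by monomial maps: the matrix with rows $(a,b)$, $(c,d)$ gives $(x,y)\mapsto(x^ay^b,x^cy^d)$. We put
$$C=\begin{pmatrix}-1&1\\-1&0\end{pmatrix},\qquad I=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad U=CI=\begin{pmatrix}1&1\\0&1\end{pmatrix},$$
$$\mu=IP:(x,y)\mapsto\Big(\frac{x}{1+y},y\Big),\qquad \nu=PI:(x,y)\mapsto(x,(1+x)y).$$

$S\subset\Z^2$ is the set of primitive vectors, $s\wedge t$ is the determinant, and $s_0=(1,0)$. For $s=(a,b)\in S$ the toric divisor $D_s$ has the coordinate $\chi_s=x^{-b}y^a$. The $D_s$ are exactly the divisors over $\PP^2=\mathbf{CP}^2$ along which $\omega$ has a pole.

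For a subgroup $A\subset\CC^*$, the group $H_A$ is generated by $H$ and the subgroup $A\times A$ of the torus. Adding $(x,y)\mapsto(y,x)$ gives a group $H_A^\pm$, in which $H_A$ has index two. Thus $H_{\{1\}}=H$, and $H_{\CC^*}=Symp$ by \cite{B}.

The \emph{boundary} $D_Y$ of a surface $Y$ birational to $\PP^2$ is the polar divisor of $\omega$. A point of $D_s$ is \emph{marked} if $\chi_s\in -A$ there. A \emph{level} is a surface obtained from $\PP^2$ by finitely many blow-ups, each at a node or at a marked point of the boundary. The levels form a projective system $X_A$.

$\Pic(X_A)$ is the inductive limit of the Picard groups of the levels, and $L$ is the class of a line. A real class is nef, or pseudo-effective, if it is so on a level. $V_A\subset\Pic(X_A)$ consists of the classes orthogonal to all boundary components. For $A=\{1\}$ we drop the index and recover the objects $X$, $V$ of \cite{U}.

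$\mathbf H$ is the sheet through $L$ of the hyperboloid $N^2=1$ in the $\ell^2$-completion of $\Pic(X_A)\otimes\mathbf R$. Its metric is given by $\cosh \operatorname{dist}(N,N')=N\cdot N'$. The closure in $\mathbf H$ of the set of nef classes is a convex set $\cC$.

\subsection{Results}

\begin{theorem}\label{A}
Let $A$ be any subgroup of $\CC^*$.
\begin{enumerate}
\item $H_A^\pm$ acts faithfully on $\Pic(X_A)$ and on $V_A$.
\item The group of all isometries of $\Pic(X_A)$ that preserve the nef cone is $H_A^\pm\rtimes\Aut(A)$. In particular it is $H^\pm$ for $A=\{1\}$.
\item For every field $\kk$, the $H$-module $V\otimes\kk$ is irreducible, and it is contained in every nonzero submodule of $\Pic(X)\otimes\kk$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
There is an $H_A$-invariant family of disjoint open horoballs, centred at integral nef classes, whose complement $\cC_0$ in $\cC$ has the following properties.
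\begin{enumerate}
\item For every $A$, each point of $\cC_0$ lies within distance $\rho$ of the orbit $H_A\cdot L$, where $\rho$ is an absolute constant.
\item If $A$ is finite, then $\cC$ is a proper metric space, $H_A$ acts properly on it, and $\cC_0/H_A$ is compact. The action is geometrically finite, and $H_A$ is hyperbolic relative to finitely many virtually abelian subgroups.
\item $H$ is hyperbolic relative to the single subgroup $J=\langle U,\mu\rangle\rtimes\langle I^2\rangle\cong\Z^2\rtimes\Z/2$.
\end{enumerate}
\end{theorem}

For infinite $A$ the action is not proper, since $A\times A$ fixes $L$.

\begin{theorem}\label{C}
The kernel of $H\to T$ is a free group. The group $H$ acts properly and cocompactly on a contractible $2$-complex. It has a torsion-free subgroup of index $120$ with a finite $2$-dimensional classifying space of Euler characteristic $14$.
\end{theorem}

The simple connectedness of this complex is Blanc's theorem. Its contractibility is what we add.

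\section{Birational automorphisms}

\subsection{Models}
A \emph{model} is a smooth projective surface $Y'$ that receives a birational morphism from a level $Y$. It comes with its birational identification with $\PP^2$. The morphism is a sequence of contractions of $(-1)$-curves. Each of them is either a boundary component, or meets the boundary transversally at one smooth point. Hence $D_{Y'}$ is a reduced anticanonical curve, either a cycle or an irreducible nodal curve, and its marked points are smooth points.

Let $\cB(Y')$ be the set of points of $Y'$, proper or infinitely near, that are blown up by some level. They lie on the boundary, and their exceptional classes give an orthogonal decomposition
$$\Pic(X_A)=\Pic(Y')\oplus\bigoplus_{p\in\cB(Y')}\Z e_p,\qquad e_p^2=-1.$$
The set $\cB(Y')$ is a forest, ordered by the relation of being infinitely near. We write $\cB=\cB(\PP^2)$.

\begin{lemma}\label{models}
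The blow-up of a model at a node or at a marked point is a model. A point of $\cB(Y')$ is a node if and only if it has at least two immediate successors.
\end{lemma}

\begin{proof}
Over a node lies one of the $D_s$, and over a marked point lies an exceptional curve of some level. So in both cases a high enough level dominates the blow-up. The exceptional curve of a node contains two nodes. The exceptional curve of a smooth point meets the boundary only once.
\end{proof}

\subsection{The action on the tower}
The first lemma is the construction of \cite{U}, carried out for arbitrary $A$.

\begin{lemma}\label{action}
$H_A^\pm$ permutes the models and the marked points. Hence it acts on $\Pic(X_A)$ by isometries preserving $V_A$ and the nef cone.
\end{lemma}

\begin{proof}
This is clear for $GL(2,\Z)$ and $A\times A$. The map $\mu$ blows up the marked point $(0,-1)$ of $\PP^1\times\PP^1$. It then contracts the fibre $y=-1$ to the marked point $(\infty,-1)$ of the toric surface with rays $(\pm1,0)$, $(0,1)$, $(1,-1)$. It sends $D_s$ to $D_{\mu(s)}$, where $\mu(a,b)=(a-\min(0,b),b)$, and $\mu^*\chi_{\mu(s)}$ agrees with $\chi_s$ on $D_s$. So $\mu$ is an isomorphism between one-point blow-ups of two toric surfaces, and it matches their nodes and their marked points. It therefore identifies the towers above them.
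\end{proof}

We use one factorization theorem. A \emph{toric model} of a pair $(Y,D_Y)$ is a birational morphism to a toric pair, defined after blowing up nodes of $D_Y$, which is an isomorphism on the boundaries. Suppose that its fan has two opposite rays and that it blows up a point $q$ of one of the two corresponding divisors. Blowing up $q$ and contracting the fibre through $q$ of the associated ruling gives another toric model, called an elementary transformation of the first. By \cite[Proposition 3.27]{HK}, any two toric models of a pair are connected by elementary transformations and by blow-ups and contractions at nodes.

\begin{lemma}\label{toric}
If $Y'$ is a model and $(Y',D_{Y'})$ is a toric pair, then an element of $H_A$ carries $Y'$ to a toric compactification of the standard torus. In particular, if $Y'\cong\PP^2$ and $D_{Y'}$ is a triangle, the class of a line of $Y'$ lies in $H_A\cdot L$.
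\end{lemma}

\begin{proof}
Let $Y$ be a level over $Y'$. It has a standard toric model, and another one given by a toric blow-up of $Y'$. Connect them as above. Suppose that an element of $H_A$ makes one member of the chain standard. The centre of the next elementary transformation is then a smooth boundary point of a standard toric surface, and it is blown up by a level. So it is marked, and the transformation is given by a conjugate of $\mu$ under $\Gamma\ltimes(A\times A)$. Hence the next member can be made standard too. For the last assertion, $\Gamma$ is transitive on the fans of $\PP^2$.
\end{proof}

\section{Representation in the Picard group}

\subsection{Generators and faithfulness}
Call a class \emph{toric} if it comes from a toric level. Let $\delta^k_{s,\alpha}$, $k\ge1$, be the class of the $k$-th blow-up at the point $\chi_s=-\alpha$ of $D_s$, and put $\delta_s^k=\delta^k_{s,1}$. Then $\Pic(X_A)$ is the orthogonal sum of the lattice of toric classes and the $\Z\delta^k_{s,\alpha}$.

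Let $F_s$ be the class of a fibre of $\chi_s$. For $s\wedge t=1$ and $u=-s-t$, let $L_{s,t}$ be the class of a line in the plane with rays $s,t,u$. Put
$$\ell_s=F_s-\delta_s^1-\delta^1_{-s},\qquad \ell_{s,t}=L_{s,t}-\delta^1_s-\delta^1_t-\delta^1_u.$$
These are the classes of the curve $\chi_s=-1$ and of a $\Gamma$-translate of the line $1+x+y=0$. On a high level both curves are disjoint from the boundary.

\begin{lemma}\label{gen}
$V_A$ is generated by the $\ell_s$, the $\ell_{s,t}$ and the differences $\delta^k_{s,\alpha}-\delta^l_{s,\beta}$. For any field $\kk$, no nonzero element of $\Pic(X_A)\otimes\kk$ is orthogonal to $V_A$.
\end{lemma}

\begin{proof}
The map $N\mapsto(N\cdot D_s)_s$ identifies the toric classes with the finitely supported families of integers $(n_s)$ such that $\sum n_ss=0$. A class $N-\sum n^k_{s,\alpha}\delta^k_{s,\alpha}$, with $N$ toric, lies in $V_A$ exactly when $\sum_{k,\alpha}n^k_{s,\alpha}=N\cdot D_s$ for all $s$. So the quotient of $V_A$ by the differences is the group of linear relations among primitive vectors. By Euclid's algorithm this group is generated by the relations $s+(-s)=0$ and $s+t+u=0$ with $s\wedge t=1$. They correspond to $\ell_s$ and $\ell_{s,t}$.

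In a class orthogonal to the differences, the coefficient of $\delta^k_{s,\alpha}$ is independent of $k$, hence zero. So the class is toric. Since $V_A$ projects onto the toric classes, and the Picard lattice of a toric level is unimodular, such a class is orthogonal to $V_A$ only if it vanishes.
\end{proof}

If $g\in H_A^\pm$ is trivial on $V_A$, then $(g-1)\Pic(X_A)$ is orthogonal to $V_A$, so $g$ is trivial on $\Pic(X_A)$. An element that fixes $L$ is linear. If it also fixes the three vertices of the triangle and the points $\chi_s=-1$ on its sides, it is the identity. This proves Theorem \ref{A}(1).

\subsection{Automorphisms of $A$}
Let $\theta\in\Aut(A)$ act on $\Pic(X_A)$ by fixing the toric classes and sending $\delta^k_{s,\alpha}$ to $\delta^k_{s,\theta(\alpha)}$. This isometry commutes with $GL(2,\Z)$, and it conjugates $(\lambda,\lambda')\in A\times A$ to $(\theta(\lambda),\theta(\lambda'))$. It also commutes with $\mu$, because $\mu$ preserves the span of the toric classes and the $\delta_s^k$, and sends $\delta^k_{s,\alpha}$ to $\delta^k_{\mu(s),\alpha}$ for $\alpha\ne1$. So $\Aut(A)$ normalizes $H_A^\pm$. The two groups meet trivially, by the argument just given for faithfulness.

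\begin{lemma}\label{theta}
$\theta$ preserves the nef cone.
\end{lemma}

\begin{proof}
We use the period point, as in \cite{GHK}. Restriction to the boundary gives a homomorphism $\pi:V_A\to\Pic^0(D_Y)\cong\CC^*$, independent of the level $Y$. With a suitable orientation of the cycle, $\pi(\delta^k_{s,\alpha}-\delta^l_{s,\beta})=\alpha/\beta$. Also $\pi(\ell_s)=\pi(\ell_{s,t})=1$. By Lemma \ref{gen}, $\pi$ takes values in $A$ and $\pi\theta=\theta\pi$.

The isometry $\theta$ maps the Picard group of a level $Y$ onto that of a level $Y^\theta$. It respects $L$, the canonical class, the boundary components and the curves contracted in $\PP^2$. Let $E$ be any other irreducible curve on $Y$ with $E^2<0$, and put $v=\theta(E)$. Then $v\cdot L>0$ and $K_Y\cdot E\le0$. So $E$ is a $(-1)$-curve, or a $(-2)$-curve disjoint from $D_Y$.

In the first case $v$ is effective by Riemann--Roch. In the second case $\pi(v)=1$. Write $K=-D$ for the canonical class of $Y^\theta$, and suppose that $h^0(v)=0$. Then $h^2(-v)=h^0(v-D)=0$. As $h^0(-v)=0$ and $\chi(-v)=0$, we get $h^1(v-D)=h^1(-v)=0$. So $H^0(v)$ maps onto $H^0(\mathcal O_D)\neq0$, a contradiction.

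Thus $\theta$ takes negative curves to effective classes, and it preserves the positive cone. The same holds for $\theta^{-1}$. So $\theta$ preserves the pseudo-effective cone and its dual.
\end{proof}

\subsection{The image}
We prove Theorem \ref{A}(2). Let $\varphi$ be an isometry of $\Pic(X_A)$ that preserves the nef cone. By duality it preserves the pseudo-effective classes.

\emph{Step 1: $N=\varphi(L)$ is the class of a line in a model $Y'\cong\PP^2$.} Choose a level $Y$ with $N\in\Pic(Y)$, of Picard number $r+1$. The lattice $N^\perp\cong L^\perp$ is negative definite and generated by vectors of square $-1$. Each such vector lies either in $\Pic(Y)$ or in $\Pic(Y)^\perp$. So $\Pic(Y)$ has an orthogonal basis $N,f_1,\dots,f_r$ with $f_i^2=-1$.

Write $K_Y=-\kappa N+\sum k_if_i$. All coefficients are odd, and we choose the signs of the $f_i$ so that $k_i>0$. We have $\kappa\ge0$, since $-K_Y$ is effective. From $\kappa^2-\sum k_i^2=9-r$ we get $\kappa\ge3$. Kawamata--Viehweg vanishing gives $(3-\kappa)/2=h^0(K_Y+N)\ge0$. Hence $\kappa=3$ and all $k_i=1$.

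If $r>0$, then $f_1$ is effective by Riemann--Roch. One of its components $E$ has $K_Y\cdot E<0$ and $N\cdot E=0$. By the Hodge index theorem $E$ is a $(-1)$-curve, so its class is one of the $f_i$. We contract it and repeat until $r=0$.

\emph{Step 2: we may assume $\varphi(L)=L$.} The pseudo-effective classes of square $-1$ in $N^\perp$ are the $e_p$ with $p\in\cB(Y')$. For $q\neq p$, the class $e_p-e_q$ is pseudo-effective exactly when $q$ is infinitely near to $p$. Indeed, if it is not, an ample class on the blow-up of $q$ and its predecessors is negative on $e_p-e_q$. So $\varphi$ induces an isomorphism of forests $\cB\to\cB(Y')$. By Lemma \ref{models} the cubic $D_{Y'}$ has three nodes, so it is a triangle. Now apply Lemma \ref{toric}.

\emph{Step 3: we may assume that $\varphi$ fixes the toric classes.} After a permutation of the homogeneous coordinates, $\varphi$ fixes the three vertices in $\cB$. Let $Y$ be a toric level on which these vertices are blown up, and suppose that $\varphi$ is the identity on $\Pic(Y)$. Then $\varphi$ permutes the nodes and marked points of $Y$. Each component $D_s$ of $D_Y$ has negative square. So $D_s-e_p$ is pseudo-effective only if $p\in D_s$: otherwise $D_s$ would span an extremal ray on the blow-up at $p$. Hence $p$ and $\varphi(p)$ lie on the same components, and $\varphi$ fixes every node of $Y$.

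By induction $\varphi$ fixes all toric classes, and $\varphi(\delta^k_{s,\alpha})=\delta^k_{s,\varphi_s(\alpha)}$ for some permutations $\varphi_s$ of $A$.

\emph{Step 4: the permutations.} Let $s\wedge t=1$ and $u=-s-t$. The class $L_{s,t}-\delta^1_{s,\alpha}-\delta^1_{t,\beta}-\delta^1_{u,\gamma}$ is pseudo-effective exactly when the three points are collinear, that is, when $\alpha\beta\gamma=1$. Similarly, $F_s-\delta^1_{s,\alpha}-\delta^1_{-s,\beta}$ is pseudo-effective exactly when $\alpha\beta=1$.

Put $\lambda_s=\varphi_s(1)$ and $\theta_s=\varphi_s/\lambda_s$. We obtain
$$\lambda_s\lambda_{-s}=1,\qquad\lambda_s\lambda_t\lambda_u=1,\qquad\theta_s(\alpha)\,\theta_t(\beta)\,\theta_u(\alpha^{-1}\beta^{-1})=1.$$
The first two equations say that $s\mapsto\lambda_s$ extends to a homomorphism $\Z^2\to A$. Putting $\alpha=1$ or $\beta=1$ in the third shows that $\theta_s=\theta_t$, and then that this map is multiplicative. The graph on $S$ defined by $s\wedge t=1$ is connected, so all $\theta_s$ equal one $\theta\in\Aut(A)$. Thus $\varphi$ is the product of $\theta$ and an element of $A\times A$. Together with Lemma \ref{theta}, this proves Theorem \ref{A}(2). \qed

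\medskip
One consequence is that every automorphism of the abstract group $\CC^*$, acting diagonally on the torus, extends to an automorphism of $Symp$ that is the identity on $H$.

\subsection{Irreducibility}
Let $A=\{1\}$. On $\PP^1\times\PP^1$, let $F$ and $F'$ be the classes of the fibres of $y$ and of $x$. For $k\ge1$ put $\delta_k=\delta^k_{s_0}$ and $\delta_{1-k}=F-\delta^k_{-s_0}$. For $k\in\Z$ put $r_k=\delta_k-\delta_{k+1}$. In particular $r_0=\ell_{s_0}$. Let $m=\mu^*$ and $m'=(U\mu)^*$. These operators commute, fix $F$, and send $\delta_k$ to $\delta_{k+1}$.

\begin{lemma}\label{formula}
For every $v\in\Pic(X)$,
$$(m'-1)(m-1)v=\sum_{k\in\Z}(v\cdot r_k)\,r_{k+1}.$$
\end{lemma}

\begin{proof}
A basis of $\Pic(X)$ is formed by $F$, $F'$, the $\delta_k$, and the $e_p$ with $p$ over the fibres $y=0$ and $y=\infty$. The maps $\mu$ and $U\mu$ divide $x$ by $1+y$ and by $1+y^{-1}$. So $m$ fixes the $e_p$ over $y=0$, and $m'$ fixes those over $y=\infty$. Hence both sides vanish on these classes and on $F$.

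On $\delta_k$ both sides equal $r_k-r_{k+1}$. Finally, the pencil $x/(1+y)$ has the base points $(0,-1)$ and $q=(\infty,\infty)$. So $(m-1)F'=F-\delta_1-e_q$, and both sides equal $r_1$ on $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
Put $t_0=(0,1)$. The map $\nu$ sends the curve $y=-1$ to the line $1+x+y=0$, so $\nu_*r_0=\ell_{s_0,t_0}$. It is a local isomorphism at $(0,-1)$ and the identity on $x=0$, so it fixes $r_k$ for $k\ge1$. By Lemma \ref{gen}, the orbit of $r_0$ generates $V$.

Let $M\neq0$ be a submodule of $\Pic(X)\otimes\kk$. By Lemma \ref{gen} again, it contains some $v$ with $v\cdot r_0\ne0$. By Lemma \ref{formula} it contains a nonzero combination of the $r_k$. After applying a power of $m$ and scaling, this combination is $w=r_0+\sum_{k>0}c_kr_k$. Therefore $M$ contains $\nu_*w-w=\ell_{s_0,t_0}-\ell_{s_0}$.

Applying $\Gamma$, we get $\ell_s\equiv\ell_{s,t}$ modulo $M$ whenever $s\wedge t=1$. Since $\ell_{s,t}=\ell_{t,-s-t}$, all the $\ell_s$ and $\ell_{s,t}$ are congruent to one element $\ell$. The identity
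$$\ell_{s,t}+\ell_{-s,-t}=\ell_s+\ell_t+\ell_{s+t}$$
gives $2\ell\equiv3\ell$. So $r_0\in M$, and $M\supset V\otimes\kk$.
\end{proof}

\section{The nef cone}

\subsection{Horoballs}
Let $\Xi$ be the set of classes of the following two types:
\begin{enumerate}
\item[(i)] the fibre of a ruling of a model isomorphic to a Hirzebruch surface $\FF_n$;
\item[(ii)] the class $-K_Y$ of a model $Y$ for which $K_Y^2=0$ and $-K_Y$ is nef.
\end{enumerate}
These classes are primitive, nef and isotropic, and $H_A$ permutes them. For distinct $\xi,\eta\in\Xi$ and $N\in\mathbf H$, projection to the plane spanned by $\xi$ and $\eta$ gives $2(N\cdot\xi)(N\cdot\eta)\ge\xi\cdot\eta\ge1$. So the horoballs
$$B_\xi=\{N\in\cC:\ N\cdot\xi<2/3\}$$
have disjoint closures. We put $\cC_0=\cC\setminus\bigcup B_\xi$.

\begin{lemma}\label{near}
Let $Y'$ be a model isomorphic to $\PP^2$, or to $\FF_n$ with $n\le9$. Let $M$ be the class of a line in the first case. In the second let $M=\sigma+(n+1)F$, where $\sigma^2=-n$ and $F$ is the fibre. Then $M/\sqrt{M^2}$ lies within an absolutely bounded distance of $H_A\cdot L$.
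\end{lemma}

\begin{proof}
We use the following moves. They lead from models to models by Lemma \ref{models}.

On $\FF_n$ with $n\ge2$, the section $\sigma$ is either a boundary component or disjoint from the boundary. So there is a marked point outside $\sigma$, and the elementary transformation at this point leads to $\FF_{n-1}$. In the same way $\FF_0$ leads to $\FF_1$. From $\FF_1$ we contract to $\PP^2$.

If the boundary in $\PP^2$ is a nodal cubic, take its node and the next two nodes infinitely near to it along one branch. They are not collinear, and the quadratic map based at them turns the boundary into a conic and a line. If the boundary is a conic and a line, take both nodes, together with the node infinitely near to one of them along the conic. The quadratic map based at these points turns the boundary into a triangle.

So a bounded number of moves leads to a plane with a triangle, and Lemma \ref{toric} applies to it. At each move the classes $M$ of the two surfaces have product at most $11$.
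\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Every point of $\cC_0$ lies within distance $\log(4/3)$ of a real class $N$, with $N^2=1$, that is ample on some level $Y$. Such a class satisfies
\begin{equation}\label{thick}
N\cdot\xi\ge1/2\qquad\text{for all }\xi\in\Xi.
\end{equation}

Run the minimal model program on $Y$ with scaling of $N$, which is Castelnuovo's method of adjoints. It contracts $(-1)$-curves, of classes $e_1,e_2,\dots$, and ends at a model $Y'$ isomorphic to $\PP^2$ or $\FF_n$. The numbers $m_i=N\cdot e_i$ are the successive nef thresholds. If $a$ is the last threshold, then $0<m_1\le m_2\le\dots\le a$. The image $N'$ of $N$ on $Y'$ is ample and satisfies $N'+aK_{Y'}=bF$, where $b\ge0$ and $F$ is the fibre. For $\PP^2$ we put $b=0$ and omit the terms with $F$. Thus
$$N+aK_Y=bF+\sum(a-m_i)e_i.$$
Put $\kappa=-K_Y\cdot N\ge0$. Since $N\cdot F=2a$, intersecting with $N$ gives
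$$1=a\kappa+2ab+\sum m_i(a-m_i).$$
Let $\varepsilon_1=\sum_{m_i>a/2}(a-m_i)$ and $\varepsilon_2=\sum_{m_i\le a/2}m_i$. It follows that
\begin{equation}\label{est}
\varepsilon_1+\varepsilon_2+2\kappa+4b\le2/a.
\end{equation}

We claim that $a\le4$. Suppose that $a>4$. Let $Y''$ be the model obtained by contracting the curves with $m_i\le a/2$, and put $\xi=-K_{Y''}$. The image of $N$ on $Y''$ is the ample class
$$N''=a\xi+bF+\sum_{m_i>a/2}(a-m_i)e_i.$$
Computing $N\cdot\xi$ in two ways, we find
$$N\cdot\xi=\kappa+\varepsilon_2=a\xi^2+2b+\varepsilon_1.$$
By \eqref{est}, $|\xi^2|\le2/a^2<1$. So $\xi^2=0$, and also $N\cdot\xi\le2/a<1/2$.

If $\xi$ were not nef, some boundary component $E$ of $Y''$ would have $\xi\cdot E\le-1$. Now $F\cdot E\le F\cdot\xi=2$. Also $e_i\cdot E\le2$, since all boundaries are nodal. This would give
$$N''\cdot E\le-a+2b+2\varepsilon_1\le-a+4/a<0,$$
which is impossible. So $\xi\in\Xi$, contrary to \eqref{thick}. The claim is proved.

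If $Y'\cong\PP^2$, then $N\cdot M=3a\le12$. If $Y'\cong\FF_n$, then $2a=N\cdot F\ge1/2$ by \eqref{thick}, and $b\le2$ by \eqref{est}. From $0<N'\cdot\sigma=a(2-n)+b$ we get $n\le9$, and $N\cdot M=a(n+4)+b\le54$. Lemma \ref{near} finishes the proof.
\end{proof}

\subsection{Geometric finiteness}
For the rest of this section $A$ is finite.

\begin{lemma}\label{proper}
Closed bounded subsets of $\cC$ are compact. There are only finitely many integral nef classes $N$ with $N\cdot L$ below a given bound. The group $H_A$ acts properly on $\cC$.
\end{lemma}

\begin{proof}
Let $N=dL-\sum m_pe_p$ be nef. Then $m_p\ge0$, and $m_q\le m_p$ if $q$ is infinitely near to $p$. Also $\sum m_p\le3d$, because the anticanonical class of a level is effective. So $m_p\le3d/j$ for a point $p$ of depth $j$ in $\cB$, where proper points have depth $1$. Hence the sum of $m_p^2$ over the points of depth greater than $j$ is at most $9d^2/j$. There are finitely many points of each depth, and the first two assertions follow. The third follows because the stabilizer of $L$ permutes the finitely many marked points of the triangle, and so is finite.
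\end{proof}

Thus $\cC$ is a proper CAT$(-1)$ space, and $\cC_0/H_A$ is compact by Theorem \ref{B}(1). The limit set $\Lambda\subset\partial\cC$ is perfect, since $\Gamma$ is not virtually cyclic and contains elements with exponential degree growth.

Geometric finiteness means that each point of $\Lambda$ is either conical or bounded parabolic. A point is conical if a ray to it passes within a fixed distance of infinitely many points of an orbit. A point $\xi$ is bounded parabolic if its stabilizer is infinite, has no loxodromic element, and acts cocompactly on $\Lambda\setminus\{\xi\}$.

A ray to a point of $\partial\cC\setminus\Xi$ leaves every horoball that it enters. So it returns to $\cC_0$ at arbitrarily late times, and its endpoint is conical.

By Lemma \ref{proper}, a compact set meets only finitely many of the horospheres $\partial B_\xi\subset\cC_0$. So $\Xi$ consists of finitely many orbits, and the stabilizer $G_\xi$ of $\xi$ acts cocompactly on $\partial B_\xi$. Send each $\eta\in\partial\cC\setminus\{\xi\}$ to the point where the geodesic from $\eta$ to $\xi$ crosses $\partial B_\xi$. This map is proper and equivariant, so $G_\xi$ acts cocompactly on $\partial\cC\setminus\{\xi\}$. If $G_\xi$ is finite, then $\xi$ is isolated in $\partial\cC$ and is not in $\Lambda$. Otherwise $\xi$ is bounded parabolic, since $G_\xi$ preserves the horospheres.

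So the action is geometrically finite. A countable group with a geometrically finite convergence action is hyperbolic relative to representatives of the conjugacy classes of its maximal parabolic subgroups; see \cite{Y} and \cite[Theorem 5.1]{Hr}. Here these subgroups are the infinite $G_\xi$.

\subsection{The cusps}
The next proposition completes the proof of Theorem \ref{B}(2). It also gives Theorem \ref{B}(3), because a hyperbolic group may be removed from the list of peripheral subgroups \cite[Theorem 2.40]{O}. Its proof uses Theorem \ref{C}, which is proved below independently of this section.

\begin{proposition}
Each $G_\xi$ is virtually abelian. If $A=\{1\}$, then either $G_\xi$ is finite or virtually cyclic, or $\xi\in H\cdot F_{s_0}$. The stabilizer of $F_{s_0}$ in $H$ is $J$.
\end{proposition}

\begin{proof}
\emph{Type (ii).} Let $\xi=-K_Y$. On a level $Z$ over $Y$, the class $K_Z+\xi$ contains exactly one effective divisor, and its support is the exceptional locus of $Z\to Y$. So $\xi$ determines $Y$, and $G_\xi$ acts on $Y$ by automorphisms. By Lemma \ref{proper} it acts on $\Pic(Y)$ with finite kernel. The stabilizer of an isotropic vector in $O(1,9;\Z)$ is finitely generated and virtually abelian, so the same holds for $G_\xi$.

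A subgroup of finite index in $G_\xi$ fixes each branch at each node of $D_Y$, and therefore fixes every $s\in S$. For $A=\{1\}$ this subgroup is free by Theorem \ref{C}. Being virtually abelian, it is cyclic.

\emph{Type (i).} Take a level $Y$ on which $\xi$ is the fibre of a morphism to $\PP^1$. Since $\xi\cdot D_Y=2$, the horizontal part of the boundary consists of two sections or of one irreducible bisection. An element of $H_A$ that preserves $D_s$ preserves the residue $d\chi_s/\chi_s$ and the marked points. So it multiplies $\chi_s$ by an element of $A$. Hence the elements acting trivially on the horizontal components form a subgroup $G'$ of finite index in $G_\xi$.

An element $g\in G'$ acts on a general fibre as a M\"obius transformation fixing the two boundary points. Its multiplier is a rational function $u_g$ on a horizontal component $B=D_s$. The map $g\mapsto u_g$ is an injective homomorphism, so $G'$ is abelian. At a point of $B$ that is neither a node nor marked, $g$ and $g^{-1}$ are regular by Lemma \ref{action}. So $u_g$ has no zero or pole at such a point.

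Now let $A=\{1\}$, and suppose that $B$ is a bisection, with involution $\iota$. The rest of the boundary is connected and vertical, so $\iota$ exchanges the two nodes on $B$. The multipliers at the two fixed points of a M\"obius transformation are inverse to each other, so $u_g\cdot\iota^*u_g=1$. The marked point $q$ of $B$ is either fixed by $\iota$ or sent to an unmarked point. In both cases $u_g$ has order zero at $q$. Thus $u_g=c\chi_s^n$, and $n$ determines $c$ up to sign. So $G'$ is finite or virtually cyclic.

Suppose instead that there are two sections $B_1,B_2$, and choose $Y$ so that they are disjoint. The two chains joining them lie in different fibres. In every fibre, contract all components except the one meeting $B_1$. The result is a surface $\FF_n$ whose boundary consists of two disjoint sections and two fibres, hence a toric pair. Lemma \ref{toric} gives $\xi\in H\cdot F_{s_0}$.

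Finally let $\xi=F_{s_0}$. The element $I^2$ exchanges the two sections, and $G_\xi=G'\rtimes\langle I^2\rangle$. Every $g\in G'$ has the form $(x,y)\mapsto(cy^i(1+y)^jx,y)$. Then $(x,y)\mapsto(cx,y)$ lies in $H$ and preserves the marked points, so $c=1$. Hence $G'=\langle U,\mu\rangle$.
\end{proof}

\section{Thompson group $T$}

The morphism $H\to T$ of \cite{U} is the action on the set $S$ of divisors $D_s$. The group $\Gamma$ acts linearly, and $P(a,b)=(b,\min(0,b)-a)$. Let $G\subset H$ be the stabilizer of $s_0$. By Blanc's theorem \cite[Theorem 2]{B},
$$H=\langle\Gamma,P\mid P^5=1,\ PCP=I\rangle.$$

We build a complex from this presentation. Let $\cT$ be the tree of $\Gamma=\Z/4*_{\Z/2}\Z/6$, and let $o$ be one of its vertices. To the forest $H\times_\Gamma\cT$ add, for each $h\in H$, an edge from $ho$ to $hPo$. Attach a free orbit of discs along the relation $PCP=I$, reading the letters from $\Gamma$ as geodesics in $\cT$. Attach one pentagon for each coset $h\langle P\rangle$.

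The resulting complex $\cZ$ is simply connected, by the presentation. The action of $H$ is cocompact, and each cell stabilizer is conjugate to $\langle P\rangle$ or to a finite subgroup of $\Gamma$. These finite groups act freely on $S$, so $G$ acts freely on $\cZ$. The following is proved in the Appendix.

\begin{proposition}\label{pres}
The quotient $G\backslash\cZ$ is homotopy equivalent to the $2$-complex of the presentation
$$G=\langle U,\mu,\nu\mid U\mu=\mu U,\ \ \mu\nu\mu^{-1}=\nu\,U^{-1}\nu U\rangle.$$
\end{proposition}

The second relation is the familiar pentagon identity for mutations.

\begin{proof}[Proof of Theorem \ref{C}]
The abelianization of $G$ is $\Z^2$, with basis $U,\mu$. Consider the corresponding cover of the presentation complex, and contract the plane covering the torus of $U$ and $\mu$. What remains has loops $\nu_{i,j}=U^{-i}\mu^j\nu\mu^{-j}U^i$ and discs
$$\nu_{i,j+1}=\nu_{i,j}\,\nu_{i+1,j},\qquad(i,j)\in\Z^2.$$
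Give $\nu_{i,j}$ the weight $i+2j$. Each disc involves three loops of consecutive weights, once each. Start from the loops of weights $0$ and $1$. Add each loop of weight at least $2$, in increasing order, with the disc in which it has the largest weight. Add each loop of negative weight, in decreasing order, with the disc in which it has the smallest weight. Every disc is used exactly once, and every addition is an elementary expansion. So the cover is homotopy equivalent to a wedge of circles. Hence $[G,G]$ is free and $\cZ$ is contractible.

An element of $T$ fixing $s_0$ agrees with some $U^i$ just above the ray of $s_0$, and with some $U^j$ just below it. The resulting homomorphism $G\to\Z^2$ sends $U,\mu,\nu$ to $(1,1)$, $(0,-1)$, $(0,0)$. So its kernel is $[G,G]$. The kernel of $H\to T$ is contained in this group, and is therefore free.

Finally, reduce $\Gamma$ modulo $5$ and send $P$ to $C^{-1}U^3=\left(\begin{smallmatrix}0&-1\\1&2\end{smallmatrix}\right)$. This matrix is unipotent, hence of order $5$. The relation $PCP=I$ is equivalent to $(CP)^2=U$, which holds because $U^6\equiv U$. We obtain a surjection $H\to SL(2,\Z/5)$ that is injective on all cell stabilizers. Its kernel has index $120$ and acts freely on $\cZ$. The quotient is a finite aspherical $2$-complex of Euler characteristic
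$$120\left(\tfrac14+\tfrac16-\tfrac12-1+1+\tfrac15\right)=14.\qedhere$$
\end{proof}

\section{Appendix. Generators and relations for the stabilizer of a vector}

We prove Proposition \ref{pres} by the Reidemeister--Schreier method. The group $\Gamma$ is transitive on $S$, with stabilizer $\langle U\rangle$. So the image of $H\times_\Gamma\cT$ in $G\backslash\cZ$ is $\langle U\rangle\backslash\cT$, which is a circle up to homotopy.

For each $s\in S$ choose $\gamma_s\in\Gamma$ with $\gamma_ss_0=s$. The remaining edges of $G\backslash\cZ$ are indexed by $S$, and they represent the elements $p_s=\gamma_{Ps}^{-1}P\gamma_s$ of $G$. Put $R=CP$. The discs give one relation for each $s$,
\begin{equation}\label{disc}
p_{Rs}\,(\gamma_{Rs}^{-1}C\gamma_{Ps})\,p_s=\gamma_{Is}^{-1}I\gamma_s,
\end{equation}
in which the bracket and the right side are powers of $U$. The pentagons give one relation $p_{P^4s}\cdots p_{Ps}\,p_s=1$ for each $P$-orbit in $S$.

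We have $R(a,b)=(\min(0,b)-a-b,-b)$ and $R^2=U$. So $R$ exchanges $s_0$ and $-s_0$. Its other orbits are infinite, and they are classified by the \emph{label} $a/b\in\mathbf Q/\Z$. We call $|b|$ the \emph{height} of the orbit.

The map $P$ cyclically permutes the vectors
$$s_0=(1,0),\quad s_1=(0,-1),\quad s_2=(-1,-1),\quad s_3=(-1,0),\quad s_4=(0,1)$$
and the five cones between them. So every other $P$-orbit has the form
$$(a,b),\quad(b,-a),\quad(-a,-a-b),\quad(-a-b,-b),\quad(-b,a)$$
for a unique coprime pair $a,b>0$. Its third vector has label $a/(a+b)$ and height $a+b$, and the other four have smaller height. The map $(a,b)\mapsto a/(a+b)$ is a bijection from these $P$-orbits to the nonzero labels.

Write $p_i=p_{s_i}$. Let $\cZ_0$ be the subcomplex with the generators $U,p_0,\dots,p_4$, the pentagon of $s_0$, and the discs \eqref{disc} for $s=s_0,s_3,s_1,s_4$. Note that $Rs_1=s_4$ and $Rs_4=s_2$, so these three vectors are consecutive in the $R$-orbit of label $0$.

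We recover the whole complex from $\cZ_0$ as follows. First add the other generators of label $0$, one at a time in both directions along the orbit, each with its disc \eqref{disc}. Then go through the nonzero labels in order of height. For the label $a/(a+b)$, add $p_{(-a,-a-b)}$ with the pentagon of $(a,b)$, and then add the rest of its $R$-orbit in the same way as before. Each step adds one edge and one $2$-cell that passes over this edge exactly once, and every cell is eventually added. So $G\backslash\cZ$ is homotopy equivalent to $\cZ_0$.

For $s_0,\dots,s_4$ choose $\gamma_s=1,\ I^{-1},\ C,\ I^2,\ I$. Then $p_0=IP=\mu$ and $p_4=PI=\nu$, and the relations of $\cZ_0$ are
$$p_3Up_0=1,\qquad p_0Up_3=1,\qquad p_4U^{-1}p_1=1,\qquad p_2p_4=1,\qquad p_4p_3p_2p_1p_0=1.$$
Eliminate $p_3=U^{-1}\mu^{-1}$, $p_1=U\nu^{-1}$ and $p_2=\nu^{-1}$. The two remaining relations are $\mu U=U\mu$ and
$$\nu\,U^{-1}\mu^{-1}\,\nu^{-1}\,U\nu^{-1}\,\mu=1.$$
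Given the first, the second can be rewritten as $\mu\nu\mu^{-1}=\nu U^{-1}\nu U$. Neither the eliminations nor this rewriting changes the homotopy type. \qed

\end{document}
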